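\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
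\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lev}{lev}

\title[Quiver paths and higher cohomology]{Quiver paths and the higher cohomology of homogeneous vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M17, 14F06, 16G20, 17B10}
\keywords{Rational homogeneous variety, homogeneous vector bundle, cohomology, quiver representation}

\begin{document}

\begin{abstract}
Boralevi computed the sections of a homogeneous bundle on a variety $G/P$ of type $ADE$ by composing the maps of its quiver representation along segments. For every $G/P$, of any type, we determine exactly which cohomology groups can be computed in this way. They are those of degree $i<m$ or $i>\dim G/P-m$, where $m\geq 1$ is read off from the root system, and the only coefficients needed are signs. In each remaining degree we construct two bundles with different cohomology on which every path of the quiver has the same rank. Hence the complex of Ottaviani and Rubei works in all degrees only on Hermitian symmetric varieties of type $ADE$. This proves a conjecture of Boralevi.
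\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a homogeneous vector bundle on a complex rational homogeneous variety $X=G/P$ of dimension $d$. Its graded bundle $\gr E=\bigoplus_\mu E_\mu\otimes V_\mu$ is a sum of irreducible bundles, so Bott's theorem gives $\HH^*(\gr E)$. To find $\HH^*(E)$ one has to know which terms cancel. In this paper we determine the degrees in which the cancellations can be read along single paths of a quiver.

Following Bondal and Kapranov \cite{BK} and Hille \cite{Hi}, one regards the spaces $V_\mu$ as a representation $[E]$ of a quiver $\Q_X$ whose arrows point in the directions of roots. Ottaviani and Rubei \cite{OR} composed the maps of $[E]$ along segments and tensored the result with certain distinguished isomorphisms, defined by coboundary maps. On Hermitian symmetric varieties of type $ADE$ this makes $\HH^*(\gr E)$ into a complex with cohomology $\HH^*(E)$. Boralevi \cite[Theorem C]{Bo} showed that the construction gives $\HH^0(E)$ on every $G/P$ of type $ADE$. She exhibited its failure in higher degree on $\mathrm{SL}_3/B$, and conjectured that the theorem of \cite{OR} does not extend beyond the Hermitian symmetric case.

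A second method, valid in all degrees, combines Bott's reduction to Lie algebra cohomology with the Bernstein--Gelfand--Gelfand resolution. It was used by Lachowska and Qi \cite{LQ} and implemented by Hemelsoet and Voorhaar \cite{HV}. Its differentials are given by singular vectors of Verma modules, which in \cite{HV} are found by solving linear systems. Our results come from comparing the two methods.

Let $R$ be the Levi factor of $P$, and let $\Psi$ be the set of positive roots that are not roots of $R$. We call $\beta\in\Psi$ \emph{extremal} if the Weyl group of $R$ carries it to a simple root. With $W$ the Weyl group of $G$ and $\ell$ its length function, set
\begin{equation}\label{defm}
m=\min\{\ell(u)\mid u\in W\text{ sends some simple root to a non-extremal root of }\Psi\},
\end{equation}
and $m=\infty$ if all roots of $\Psi$ are extremal. Always $m\geq1$.

Two vertices $\mu,\nu$ of $\Q_X$ form a \emph{mirror pair of degree $i$} if $\HH^i(E_\mu)$ and $\HH^{i+1}(E_\nu)$ are the same nonzero $G$-module $\Sigma$, and $\nu=\mu-k\beta$ with $\beta\in\Psi$ and $k\geq 1$. Let $z_\beta^k:V_\mu\to V_\nu$ be the composition of the maps of $[E]$ along the segment from $\mu$ to $\nu$. Fix any total order $\prec$ on $\Psi$, let $\rho$ be the sum of the fundamental weights, and define $c_i:\HH^i(\gr E)\to\HH^{i+1}(\gr E)$ by
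\begin{equation}\label{defc}
c_i=\sum_{(\mu,\nu)}\varepsilon_{\mu\nu}\,\Id_\Sigma\otimes z_\beta^k,\qquad
\varepsilon_{\mu\nu}=(-1)^{\#\{\delta\in\Psi\,\mid\,\delta\prec\beta,\ (\mu+\rho,\delta)<0\}},
\end{equation}
where the sum is over the mirror pairs of degree $i$.

\begin{thmA}
Let $X=G/P$ be of any type, and let $i<m$ or $i>d-m$. For every homogeneous bundle $E$ on $X$ we have $c_ic_{i-1}=0$, and there is an isomorphism of $G$-modules, natural in $E$,
$$\HH^i(E)\simeq\Ker c_i/\im c_{i-1}.$$
\end{thmA}

Boralevi's theorem is the case $i=0$ in type $ADE$. The range can be much larger: on the adjoint variety of $E_8$, of dimension $57$, it contains all degrees except $28$ and $29$. The statement also sharpens that of \cite{OR}, since the distinguished isomorphisms are replaced by explicit signs.

On every $X$ the range is optimal.

\begin{thmB}
If $m$ is finite, then $m\leq d-1-m$. For each $j$ with $m\leq j\leq d-1-m$ there are homogeneous bundles $E,E'$ on $X$, with $\gr E=\gr E'$, such that:
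\begin{enumerate}
\item the maps $c_*$ of $E$ and of $E'$ are equal;
\item every path of $\Q_X$ has the same rank in $[E]$ as in $[E']$;
\item $\HH^i(E')\simeq\HH^i(E)\oplus\Sigma$ for $i=j,j+1$, with $\Sigma$ an irreducible $G$-module.
\end{enumerate}
\end{thmB}

In particular the $A_m$-type bundles of \cite{Bo} cut out by any segment are isomorphic for $E$ and $E'$. Changing the scalars or the paths does not help either. A \emph{one-path rule} assigns a scalar multiple of one path from $\mu$ to $\nu$, straight or not, to each pair with $\HH^j(E_\mu)\simeq\HH^{j+1}(E_\nu)\neq0$. It defines maps on $\HH^*(\gr E)$ as in \eqref{defc}. We say that it \emph{computes $\HH^i$} if, for every $E$, these maps form a complex at degree $i$ with cohomology isomorphic to $\HH^i(E)$. The constructions of \cite{OR} and \cite{Bo} are one-path rules.

We always assume that $P$ contains no simple factor of $G$. As in \cite{OR}, $G/P$ is called Hermitian symmetric if the unipotent radical of $P$ is abelian.

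\begin{thmC}
Some one-path rule computes $\HH^i$ on $X$ if and only if $i<m$ or $i>d-m$. This happens for all $i$ if and only if $X$ is Hermitian symmetric of type $ADE$.
\end{thmC}

Thus Boralevi's conjecture holds on each variety that is not Hermitian symmetric. The theorem of \cite{OR} also fails on odd quadrics and Lagrangian Grassmannians of dimension at least $3$, the Hermitian cases not treated there.

One ingredient of Theorem A, Lemma \ref{straight}, has a known counterpart for invariant differential operators. \v Cap, Slov\'ak and Sou\v cek \cite{CSS} and Calderbank, Diemer and Sou\v cek \cite{CDS} obtain the standard operators in the direction of a long root of level one from a unique projection of an iterated derivative. Our use of the Casimir operator in Lemma \ref{short} follows the same tradition, which goes back to Fegan \cite{Fe}.

Section 2 recalls Bott's theorem, the quiver, and the resolution. Section 3.1 locates the non-extremal walls between Bott chambers. Theorem A is proved in Section 3.2, and Theorems B and C in Section 3.3. Section 4 gives values of $m$ and two small examples.

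\section{Preliminaries}

\subsection{Notation and Bott's theorem}

Let $G$ be semisimple and simply connected, with Lie algebra $\g$, Cartan subalgebra $\h$, positive roots $\Phi^+$, simple roots $\Delta$ and Killing form $(\ ,\ )$. We write $\langle\kappa,\beta^\vee\rangle=2(\kappa,\beta)/(\beta,\beta)$ and $w\cdot\kappa=w(\kappa+\rho)-\rho$. The reflection in $\beta$ is $s_\beta$. For $\beta\in\Phi^+$ choose $e_\beta\in\g_\beta$ and $f_\beta\in\g_{-\beta}$ with $(e_\beta,f_\beta)=1$. A subscript $R$ denotes the corresponding object for $R$. Thus $\Psi=\Phi^+\setminus\Phi_R^+$; this set has $d$ elements and is stable under $W_R$.

The Lie algebra of $P$ is $\p=\fr\oplus\n$, with $\n$ spanned by the $f_\beta$, $\beta\in\Psi$. The opposite parabolic is $\p^+=\fr\oplus\n^+$. The span of all the $f_\beta$ is $\fu=\fu_R\oplus\n\subset\p$.

The \emph{level} $\lev\beta$ of a root is the sum of its coefficients on $\Delta\setminus\Delta_R$. It defines a grading $\g=\bigoplus\g_j$ with $\g_0=\fr$, in which $\g_{-1}$ generates $\n$ and $\g_1$ generates $\n^+$. Moreover $\g_{-1}=\bigoplus_{\alpha\in\Delta\setminus\Delta_R}\n_\alpha$, where $\n_\alpha$ is an irreducible $R$-module of highest weight $-\alpha$.

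\begin{lem}\label{extremal}
Let $\beta\in\Psi$.
\begin{enumerate}
\item If $\beta$ is extremal and is a combination of roots of $\Psi$ with positive coefficients, then all these roots equal $\beta$.
\item $\beta$ is extremal if and only if $f_\beta\in\n_\alpha$ for some $\alpha$ with $|\alpha|=|\beta|$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $W_R$ to reduce to a simple $\beta$, where the claim is clear. For (2), a weight of an irreducible $R$-module has the same norm as the highest weight exactly when it is $W_R$-conjugate to it.
\end{proof}

Homogeneous bundles $E=G\times^P\EE$ correspond to finite dimensional $P$-modules $\EE$. For an $R$-dominant weight $\kappa$, let $F_\kappa$ be the irreducible $R$-module of highest weight $\kappa$, with highest vector $v_\kappa$, and let $E_\kappa$ be its bundle. Put
$$I(w)=\{\delta\in\Phi^+\mid w^{-1}\delta<0\},\qquad W^1=\{w\in W\mid I(w)\subset\Psi\}.$$
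If $w=s_{\alpha_1}\cdots s_{\alpha_l}$ is a reduced word, then $I(w)$ consists of the $l$ roots $s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$.

By Bott's theorem \cite{Bott}, $E_\kappa$ is acyclic if $\kappa+\rho$ is orthogonal to a root. Otherwise $\kappa=w\cdot\lambda$ for a unique $w\in W^1$ and a unique dominant $\lambda$. The only cohomology of $E_\kappa$ is then $\HH^{\ell(w)}(E_\kappa)\simeq\Sigma^\lambda$, the irreducible $G$-module of highest weight $\lambda$. We fix these isomorphisms arbitrarily, so that
$$\HH^i(\gr E)=\bigoplus_\lambda\ \bigoplus_{w\in W^1,\ \ell(w)=i}\Sigma^\lambda\otimes V_{w\cdot\lambda}.$$

\begin{defn}
An \emph{edge} $w\xrightarrow{\beta}w'$ of \emph{degree} $\ell(w)$ is a pair in $W^1$ with $w'=s_\beta w$, $\beta\in\Phi^+$, and $\ell(w')=\ell(w)+1$. Its \emph{label} $\beta$ lies in $I(w')\setminus I(w)\subset\Psi$. The edge is \emph{extremal} if $\beta$ is. It is a \emph{wall edge} if $w^{-1}\beta$ is simple, or equivalently if $I(w')=I(w)\cup\{\beta\}$.

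A \emph{square} consists of edges $w\to y\to w''$ and $w\to y'\to w''$ with $y\neq y'$. It is a \emph{rectangle} if $y=ws$, $y'=ws'$ and $w''=wss'$ for commuting simple reflections $s,s'$.
\end{defn}

In a rectangle, opposite sides have the same label and the two labels are orthogonal.

If $\nu=\mu-k\beta\neq\mu$ and $|\nu+\rho|=|\mu+\rho|$, then $\nu=s_\beta\cdot\mu$. So the mirror pairs are the pairs $(\mu,\nu)=(w\cdot\lambda,w'\cdot\lambda)$ with $\lambda$ dominant and $w\xrightarrow{\beta}w'$ an edge, and $k=\langle\mu+\rho,\beta^\vee\rangle$.

\subsection{The quiver $\Q_X$ and its representations}

Let $\mathcal C$ be the category of $\p$-modules that are, over $\fr$, direct sums of modules $F_\kappa$. For $\EE\in\mathcal C$ we identify the multiplicity space $V_\kappa$ with the space of $\fr$-highest vectors of weight $\kappa$. Let $\pi_\kappa$ be the projection onto the $F_\kappa$-isotypical component; it is zero if $\kappa$ is not $R$-dominant. It sends vectors of weight $\kappa$ into $V_\kappa$, and kills those among them that lie in $\fu_R\EE$. For $\beta\in\Psi$ define
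$$z_\beta:V_\kappa\to V_{\kappa-\beta},\qquad z_\beta v=\pi_{\kappa-\beta}(f_\beta v).$$

Since $F_\kappa=U(\fu_R)v_\kappa$, we have
\begin{equation}\label{span}
\n\otimes F_\kappa=\n\otimes v_\kappa+\fu_R(\n\otimes F_\kappa).
\end{equation}
Hence the highest vectors of $\n\otimes F_\kappa$ are spanned by the vectors $\pi_{\kappa-\beta}(f_\beta\otimes v_\kappa)$. Every summand is therefore some $F_{\kappa-\beta}$ and has multiplicity one, whatever the type of $G$.

The vertices of $\Q_X$ are the $R$-dominant weights. There is an arrow $\kappa\to\kappa-\beta$ when $F_{\kappa-\beta}$ occurs in $\n\otimes F_\kappa$, and the representation $[E]$ assigns $z_\beta$ to it. This is the normalization $f_\beta\otimes v_\kappa\mapsto v_{\kappa-\beta}$ of \cite[Section 2.2]{Bo}. When there is no arrow, $z_\beta=0$.

The generalized Verma module $M(\mu)=U(\g)\otimes_{U(\p^+)}F_\mu$ is, as a $\p$-module,
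$$U(\p)\otimes_{U(\fr)}F_\mu=U(\n)\otimes F_\mu.$$
So it is projective in $\mathcal C$, and evaluation at $v_\mu$ gives $\Hom_\p(M(\mu),\EE)=V_\mu$. It has a grading $M(\mu)=\bigoplus_{j\geq0}M_j$ by \emph{depth}, with $M_0=F_\mu$ and $\g_{-i}M_j\subset M_{i+j}$. We call the vectors $z_{\beta_r}\cdots z_{\beta_1}v_\mu\in M(\mu)$ \emph{path vectors}. By \eqref{span} and induction on depth, they span all the multiplicity spaces of $M(\mu)$.

\subsection{The Bernstein--Gelfand--Gelfand--Lepowsky complex}

Fix a dominant $\lambda$. For each $w$, the ordinary Verma module of highest weight $\lambda$ contains a unique Verma submodule of highest weight $w\cdot\lambda$; choose a highest vector $b_w$ in it. For an edge $w\to w'$ one has $b_{w'}=\theta_{ww'}b_w$, for a unique $\theta_{ww'}\in U(\fu)$ of weight $w'\cdot\lambda-w\cdot\lambda$ \cite{BGG}. Verma modules are free over $U(\fu)$, so every square gives
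\begin{equation}\label{square}
\theta_{yw''}\theta_{wy}=\theta_{y'w''}\theta_{wy'}.
\end{equation}

\begin{thm}[{\cite{BGG}, \cite[Proposition 3.7 and Theorem 4.3]{Le}}]\label{lep}
For each edge, $v_{w'\cdot\lambda}\mapsto\theta_{ww'}v_{w\cdot\lambda}$ defines a nonzero $\g$-map $M(w'\cdot\lambda)\to M(w\cdot\lambda)$. There are signs $\varepsilon'_{ww'}$, with product $-1$ around every square, such that the signed sums of these maps form a resolution of $\Sigma^\lambda$ with $i$-th term $\bigoplus_{w\in W^1,\ \ell(w)=i}M(w\cdot\lambda)$.
\end{thm}

The next statement is the parabolic form of the method of \cite{LQ,HV}, and is not new.

\begin{prop}\label{bgg}
$\HH^*(E)$ is naturally isomorphic to the cohomology of the complex $(\HH^*(\gr E),\partial)$, where $\partial$ is the sum over all mirror pairs of the maps
$$\varepsilon'_{ww'}\Id\otimes\theta_{ww'}:\Sigma^\lambda\otimes V_{w\cdot\lambda}\to\Sigma^\lambda\otimes V_{w'\cdot\lambda}.$$
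\end{prop}

\begin{proof}
By \cite{Bott},
$$\Hom_G(\Sigma^\lambda,\HH^i(E))\simeq\HH^i(\p,\fr;\Hom(\Sigma^\lambda,\EE))=\Ext^i_{\mathcal C}(\Sigma^\lambda,\EE).$$
The resolution of Theorem \ref{lep} is projective in $\mathcal C$. Apply $\Hom_\p(-,\EE)$ to it, and note that $\theta_{ww'}\in U(\p)$.
\end{proof}

\section{Computing cohomology}

\subsection{Preliminaries}

Let $w_0$ and $w_R$ be the longest elements of $W$ and $W_R$. The map $w\mapsto w^*=w_Rww_0$ is an involution of $W^1$, with $I(w^*)=w_R(\Psi\setminus I(w))$. It turns an edge $w\to w'$ of degree $j$ and label $\beta$ into the \emph{dual edge} $w'^*\to w^*$, of degree $d-1-j$ and label $w_R\beta$. It preserves extremal edges, wall edges and rectangles.

\begin{lem}\label{range}
Let $\Gamma$ be either the set of edges of degree $<m$ or the set of edges of degree $\geq d-m$.
\begin{enumerate}
\item Every edge of $\Gamma$ is an extremal wall edge.
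\item Let $b_{ww'}$ be nonzero scalars attached to the edges of $\Gamma$, with $b_{yw''}b_{wy}=b_{y'w''}b_{wy'}$ for every rectangle in $\Gamma$. Then $b_{ww'}=t_{w'}/t_w$ for some nonzero scalars $t_w$.
\end{enumerate}
\end{lem}

\begin{proof}
By duality it is enough to treat the first set. If $w\in W^1$ and $\ell(w)\leq m$, each root of $I(w)$ has the form $u\alpha$ with $\alpha$ simple and $\ell(u)<m$. So all roots of $I(w)$ are extremal.

(1) Let $w\xrightarrow{\beta}w'$ be in $\Gamma$. Then $\beta\in I(w')$ is extremal. Suppose that $\delta\in I(w)\setminus I(w')$, and write $s_\beta\delta=\delta+c\beta$. The root $w'^{-1}\delta=w^{-1}\delta+c\,w^{-1}\beta$ is positive, while $w^{-1}\delta<0<w^{-1}\beta$. Hence $c>0$. Since $w'^{-1}s_\beta\delta=w^{-1}\delta<0$, the root $\delta+c\beta$ lies in $I(w')$ and is extremal. This contradicts Lemma \ref{extremal}(1). So $I(w)\subset I(w')$, and we have a wall edge.

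(2) Let $w\in W^1$ with $\ell(w)\leq m$. By (1), the chains of edges from $1$ to $w$ are the reduced words of $w$. Suppose that such a word begins with $u\,s_\alpha s_\gamma s_\alpha$, where $\alpha,\gamma$ are simple and $(\alpha,\gamma)<0$. Then $I(w)$ contains three distinct roots related by
$$u\alpha+us_\alpha s_\gamma\alpha=-\langle\alpha,\gamma^\vee\rangle\,us_\alpha\gamma,$$
which again contradicts Lemma \ref{extremal}(1). Any two reduced words of $w$ are related by braid moves, and we have just seen that only commutations can occur. Each commutation moves the chain across a rectangle. So the product $t_w$ of the scalars along a chain from $1$ to $w$ is independent of the chain.
\end{proof}

By the lemma, a non-extremal edge has degree between $m$ and $d-1-m$. We now show that there are no gaps.

\begin{prop}\label{nogaps}
If $m$ is finite, then $m\leq d-1-m$, and there is a non-extremal wall edge of each degree $j$ with $m\leq j\leq d-1-m$.
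\end{prop}

\begin{proof}
Let $u$ and the simple root $\gamma$ attain the minimum \eqref{defm}. Write $u=u_Rw$ with $u_R\in W_R$, $w\in W^1$ and $\ell(u)=\ell(u_R)+\ell(w)$. The root $\beta_0=w\gamma$ is again a non-extremal root of $\Psi$, so $u=w$ by minimality. Thus $w\to ws_\gamma$ is a wall edge of degree $m$ with label $\beta_0$. Its dual has degree $d-1-m$ and label $w_R\beta_0$, so $m\leq d-1-m$ by Lemma \ref{range}(1).

Let $D$ be the open convex cone in $\h^*_{\mathbb R}$ defined by $(x,\alpha)>0$ for $\alpha\in\Delta_R$. The Weyl chambers in $D$ correspond to $W^1$. The wall edges correspond to the relatively open faces of codimension one that lie in $D$, which we call walls. The degree of a wall is the number of positive roots that are negative on it.

Call two non-extremal walls \emph{linked} if every integer between their degrees is the degree of a non-extremal wall. This is an equivalence relation. It suffices to prove that all walls with label in $W_R\beta_0$ are linked.

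\smallskip
\underline{Step 1:} Let $x\in\overline D$ be such that the roots orthogonal to $x$ form a system $\Phi_x$ of rank two that meets $\Psi$. We show that any two non-extremal walls with $x$ in their closure are linked.

List the positive roots of $\Phi_x$ in angular order as $\delta_1,\dots,\delta_q$. The system $\Phi_x\cap\Phi_R$ is generated by the roots of $\Delta_R$ orthogonal to $x$. It has rank at most one, because $\Psi$ does not meet the span of $\Phi_R$. A simple root must be at an end of the list. So we may assume that the roots lying in $\Psi$ are $\delta_1,\dots,\delta_p$, with $p=q$ or $p=q-1$.

Let $a$ be the number of positive roots that are negative at $x$. The $2q$ Weyl chambers around $x$ form two chains from a chamber of length $a$ to one of length $a+q$. One chain crosses the hyperplanes in the order $\delta_1,\dots,\delta_q$, and the other in the reverse order. If $p=q$, both chains lie in $D$. If $p=q-1$, exactly the first $p$ steps of the first chain do.

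In both cases the walls at $x$ have degrees in $[a,a+p-1]$, and for $1\leq l\leq p$ one of them has label $\delta_l$ and degree $a+l-1$. For $1<l<p$ the root $\delta_l$ is a positive combination of $\delta_1$ and $\delta_p$, so it is not extremal. Thus every integer strictly between $a$ and $a+p-1$ is the degree of a non-extremal wall, which proves the claim.

\smallskip
\underline{Step 2:} Two walls with the same non-extremal label $\beta$ are linked. Indeed, a general segment joining them in the convex set $D\cap\beta^\perp$ passes from one wall to the next only at points as in Step 1.

\smallskip
\underline{Step 3:} Let $\beta\in\Psi$ be non-extremal and let $\alpha\in\Delta_R$. The set $\Delta_R\cup\{\beta\}$ is linearly independent, so $\overline D$ contains a nonempty open subset of $\alpha^\perp\cap\beta^\perp$. A general point $x$ of this subset is as in Step 1, and both $\beta$ and $s_\alpha\beta$ label walls at $x$. These walls are linked. Together with Step 2, this links all walls with label in $W_R\beta_0$.
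\end{proof}

\subsection{Extremal segments}

Fix a dominant weight $\lambda$.

\begin{lem}\label{straight}
Let $w\xrightarrow{\beta}w'$ be an extremal edge, with $\mu=w\cdot\lambda$ and $\nu=w'\cdot\lambda=\mu-k\beta$. There is a scalar $a_{ww'}\neq0$ such that
\begin{equation}\label{leading}
\theta_{ww'}\in a_{ww'}f_\beta^k+\fu_RU(\fu),
\end{equation}
and $\theta_{ww'}=a_{ww'}z_\beta^k$ on $V_\mu$ for every $\EE\in\mathcal C$.
\end{lem}

\begin{proof}
We have $U(\fu)=U(\n)\oplus\fu_RU(\fu)$. By Lemma \ref{extremal}(1), the weight space of weight $-k\beta$ in $U(\n)$ is spanned by $f_\beta^k$. This gives \eqref{leading} for some scalar. For $v\in V_\mu$ the vector $\theta_{ww'}v$ lies in $V_\nu$ by Theorem \ref{lep}, so
$$\theta_{ww'}v=\pi_\nu(\theta_{ww'}v)=a_{ww'}\pi_\nu(f_\beta^kv).$$
Insert $\sum_\kappa\pi_\kappa$ between consecutive factors $f_\beta$. This writes $\pi_\nu(f_\beta^kv)$ as a sum over paths from $\mu$ to $\nu$. By Lemma \ref{extremal}(1) the only possible path is the segment, so $\pi_\nu(f_\beta^kv)=z_\beta^kv$. Finally $a_{ww'}\neq0$, because $\theta_{ww'}v_\mu\neq0$ in $M(\mu)$.
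\end{proof}

The next lemma allows us to remove these scalars.

\begin{lem}\label{rectangle}
For a rectangle of extremal edges, $a_{yw''}a_{wy}=a_{y'w''}a_{wy'}$.
\end{lem}

\begin{proof}
Let $\beta$ label $w\to y$ and $y'\to w''$, and let $\delta$ label the other two sides. Since $(\beta,\delta)=0$, opposite sides have the same exponent in \eqref{leading}, say $k$ for $\beta$ and $l$ for $\delta$.

Let $\fa$ be spanned by the $f_\xi$ with $\xi\in\Phi^+\cap w\Phi^+$ and $\xi\neq\beta,\delta$. It contains $\fu_R$. The roots $\beta,\delta$ are orthogonal simple roots of the positive system $w\Phi^+$. Hence $\fa$ is a subalgebra normalized by $f_\beta$ and $f_\delta$, and $[f_\beta,f_\delta]=0$. By \eqref{leading}, the identity \eqref{square} therefore gives
$$(a_{yw''}a_{wy}-a_{y'w''}a_{wy'})\,f_\beta^kf_\delta^l\in\fa\,U(\fu).$$
By the Poincar\'e--Birkhoff--Witt theorem, $f_\beta^kf_\delta^l\notin\fa\,U(\fu)$.
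\end{proof}

\begin{proof}[Proof of Theorem A]
The edges of degrees $i-1$ and $i$ all belong to one of the two sets $\Gamma$ of Lemma \ref{range}, and all edges of $\Gamma$ are extremal. Work in the $\Sigma^\lambda$-isotypical component. By Lemma \ref{straight}, the component of $\partial$ along an edge of $\Gamma$ is $b_{ww'}$ times that of $c$, where
$$b_{ww'}=\varepsilon_{\mu\nu}\,\varepsilon'_{ww'}\,a_{ww'}\neq0.$$

The exponent of $\varepsilon_{\mu\nu}$ counts the roots of $I(w)$ that precede the label. Around a rectangle with labels $\beta,\delta$ the product of these signs is $-1$, because exactly one of $\beta\prec\delta$ and $\delta\prec\beta$ holds. The product of the signs $\varepsilon'$ is $-1$ as well. By Lemma \ref{rectangle}, the scalars $b_{ww'}$ satisfy the hypothesis of Lemma \ref{range}(2), so $b_{ww'}=t_{w'}/t_w$.

Let $T$ act on $\Sigma^\lambda\otimes V_{w\cdot\lambda}$ by $t_w$. Then $\partial_{i-1}=Tc_{i-1}T^{-1}$ and $\partial_i=Tc_iT^{-1}$. The scalars $t_w$ do not depend on $E$, so the theorem follows from Proposition \ref{bgg}.
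\end{proof}

\subsection{The remaining degrees}

The vector $\theta_{ww'}v_\mu\in M(\mu)$ is nonzero and is killed by $\n^+$. We will show that, for a non-extremal wall edge and a suitable $\lambda$, no path vector of the same weight has both properties. The first two lemmas deal with the segment.

\begin{lem}\label{derived}
Let $\lev\beta\geq2$ and $k\geq1$. If $z_\beta^kv_\mu\in M(\mu)$ is killed by $\n^+$, then it is zero.
\end{lem}

\begin{proof}
The vector lies in $U([\n,\n])\otimes F_\mu$, since this subspace is stable under $\fr$ and $f_\beta$. Filter $M(\mu)$ by the number of factors from $\n$. The filtration is stable under $\n^+$. The graded module is $S(\g/\p^+)\otimes F_\mu$, with $\n^+$ acting on the first factor. The Killing form identifies it with the space of polynomial maps $\n^+\to F_\mu$.

If our vector is nonzero, its symbol is a nonconstant polynomial map $q$, invariant under the adjoint action of $\exp\n^+$. By invariance, the $y\in\n^+$ along which the derivative of $q$ vanishes identically form an ideal. This ideal contains $\g_1$, which is orthogonal to $[\n,\n]$. So it is all of $\n^+$ and $q$ is constant, a contradiction.
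\end{proof}

Let $\Omega=\sum r_j\otimes r^j$, for dual bases of $\fr$, and put $C(\kappa)=|\kappa+\rho|^2-|\rho|^2$. On a summand $F_\kappa\subset F_{\kappa'}\otimes F_{\kappa''}$, the operator $\Omega$ acts by the scalar
\begin{equation}\label{casimir}
\tfrac12\big(C(\kappa)-C(\kappa')-C(\kappa'')\big).
\end{equation}
This is the usual formula with $\rho_R$ replaced by $\rho$, which is allowed because $\rho-\rho_R$ is orthogonal to $\kappa-\kappa'-\kappa''$. Note that $C(-\alpha)=0$ for a simple root $\alpha$.

\begin{lem}\label{short}
Let $\beta$ be non-extremal of level one, and let $\langle\mu+\rho,\beta^\vee\rangle=2$. If $z_\beta^2v_\mu\in M(\mu)$ is killed by $\n^+$, then it is zero.
\end{lem}

\begin{proof}
Say $f_\beta\in\n_\alpha$, and suppose that $\sigma=z_\beta^2v_\mu$ is nonzero and killed by $\n^+$. It is the image under multiplication of the nonzero vector
$$u=\pi_{\mu-2\beta}(f_\beta\otimes z_\beta v_\mu)\in\n_\alpha\otimes F_{\mu-\beta}\subset\n_\alpha\otimes\n_\alpha\otimes F_\mu.$$
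Write $\Omega_{ab}$ for $\Omega$ acting on factors $a$ and $b$, and $\tau$ for the exchange of the first two factors. We have $C(\mu-2\beta)=C(\mu)$ and $C(\mu-\beta)=C(\mu)-|\beta|^2$. So \eqref{casimir} gives
\begin{equation}\label{eigen}
\Omega_{23}u=-\tfrac12|\beta|^2u,\qquad(\Omega_{12}+\Omega_{13})u=\tfrac12|\beta|^2u.
\end{equation}

Let $\delta$ run over the roots with $f_\delta\in\n_\alpha$. For $x\in\n_\alpha$, invariance of the Killing form gives $\sum_\delta f_\delta\otimes[e_\delta,x]=-\sum_j[r_j,x]\otimes r^j$. For $x,x'\in\n_\alpha$ and $v\in F_\mu$ we have $e_\delta xx'v=[e_\delta,x]x'v+x[e_\delta,x']v$. Therefore
$$0=\sum_\delta f_\delta\otimes e_\delta\sigma=-(\Omega_{12}+\Omega_{13}+\tau\Omega_{23})u=\tfrac12|\beta|^2(\tau u-u).$$
So $\tau u=u$, and $\Omega_{13}u=\tau\Omega_{23}\tau u=-\frac12|\beta|^2u$. By \eqref{eigen}, $\Omega_{12}u=|\beta|^2u$.

On the other hand, every summand of $\n_\alpha\otimes\n_\alpha$ has the form $F_{-\alpha-\delta}$ with $\delta$ as above. Since $\rho-\alpha=s_\alpha\rho$, the eigenvalue of $\Omega$ on it is
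$$\tfrac12\big(|s_\alpha\rho-\delta|^2-|\rho|^2\big)=\tfrac12|\delta|^2\big(1-\langle\rho,(s_\alpha\delta)^\vee\rangle\big).$$
This equals $|\alpha|^2$ if $\delta=\alpha$. Otherwise $s_\alpha\delta$ is a positive root and the eigenvalue is at most $0$. Hence $|\beta|=|\alpha|$, contradicting Lemma \ref{extremal}(2).
\end{proof}

From now on fix a non-extremal wall edge $w\xrightarrow{\beta}w'$. Put $k=1$ if $\lev\beta\geq2$, and $k=2$ if $\lev\beta=1$. Let $\omega$ be the fundamental weight of the simple root $w^{-1}\beta$. For an integer $t\geq1$ define a dominant weight $\lambda$ and a mirror pair by
$$\lambda+\rho=k\omega+t(\rho-\omega),\qquad\mu=w\cdot\lambda,\qquad\nu=w'\cdot\lambda=\mu-k\beta.$$
Then $\mu=t\eta+\mu_0$, where $\eta=w(\rho-\omega)$ and $\mu_0$ do not depend on $t$. The only roots orthogonal to $\eta$ are $\pm\beta$, and $(\eta,\zeta)>0$ for $\zeta\in\Phi_R^+$. The vectors of weight $\nu$ in $M(\mu)$ have depth $n=k\lev\beta$.

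\begin{prop}\label{nopath}
For $t\gg0$, no nonzero path vector of weight $\nu$ in $M(\mu)$ is killed by $\n^+$.
\end{prop}

\begin{proof}
There are finitely many sequences $\beta_1,\dots,\beta_r$ in $\Psi$ with sum $k\beta$, so we may treat them one at a time. The sequence $\beta,\dots,\beta$ is covered by Lemmas \ref{derived} and \ref{short}. Assume then that some term $\delta$ of the sequence is different from $\beta$.

Write $M_0\oplus\dots\oplus M_n=Y\otimes F_\mu$, where $Y\subset U(\n)$ is a finite dimensional $R$-module independent of $t$. Give $Y$ a fixed Hermitian product invariant under the standard compact form of $R$. Do the same for $F_\mu$, with $\|v_\mu\|=1$. The projections $\pi_\kappa$ of $Y\otimes F_\mu$ are then orthogonal. All estimates below are for $t\to\infty$.

\smallskip
\underline{Step 1:} For a fixed $y\in Y$ of weight $-\xi$, we claim that
\begin{equation}\label{approx}
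\pi_{\mu-\xi}(y\otimes v_\mu)=y\otimes v_\mu+O(t^{-1/2}).
\end{equation}
By linearity we may assume that $y$ lies in an irreducible summand $Y'$ of $Y$. We have
$$\Omega(y\otimes v_\mu)=-(\xi,\mu)\,y\otimes v_\mu+\sum_{\zeta\in\Phi_R^+}[e_\zeta,y]\otimes f_\zeta v_\mu.$$
Here $\|f_\zeta v_\mu\|^2$ is a fixed multiple of $(\mu,\zeta)$. Hence $(\Omega+t(\eta,\xi))(y\otimes v_\mu)$ has norm $O(t^{1/2})$.

By \eqref{casimir}, the operator $\Omega+t(\eta,\xi)$ acts on a summand $F_{\mu-\xi'}$ of $Y'\otimes F_\mu$ by $t(\eta,\xi-\xi')+O(1)$, where $-\xi'$ is one of the finitely many weights of $Y'$. The vector $y\otimes v_\mu$ can have a component in that summand only if $\xi-\xi'$ is a sum of roots of $\Phi_R^+$. If moreover $\xi'\neq\xi$, then $(\eta,\xi-\xi')>0$, so the component has norm $O(t^{-1/2})$. This proves \eqref{approx}.

Elements of $\n$ act on the factor $U(\n)$ alone, independently of $t$. So \eqref{approx} and induction on $r$ give
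\begin{equation}\label{approxpath}
z_{\beta_r}\cdots z_{\beta_1}v_\mu=y\otimes v_\mu+O(t^{-1/2}),\qquad y=f_{\beta_r}\cdots f_{\beta_1}.
\end{equation}

\smallskip
\underline{Step 2:} We apply $e_\delta$. Moving it to the right shows that $e_\delta U(\n)\subset U(\n)\g$. Hence $e_\delta$ acts on $Y\otimes F_\mu$ as $B\otimes1+\sum_jA_j\otimes r_j$, with $A_j,B$ independent of $t$. Each element of $\fr$ has operator norm $O(t)$ on $F_\mu$, because elements of the compact form are conjugate into $\h$. So $e_\delta$ has operator norm $O(t)$.

For $y$ as in \eqref{approxpath}, the orthogonal projection of $e_\delta(y\otimes v_\mu)$ to $Y\otimes v_\mu$ is $(ty'+y'')\otimes v_\mu$, with $y',y''$ independent of $t$. Here $y'$ is obtained by applying $\eta$ to the last factor of the $U(\n)\h$-component of $e_\delta y$. Modulo products of fewer than $r-1$ elements of $\n$,
$$y'\equiv(\eta,\delta)\sum_{j\,:\,\beta_j=\delta}f_{\beta_r}\cdots\widehat{f_{\beta_j}}\cdots f_{\beta_1}.$$
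Since $(\eta,\delta)\neq0$, the symbol of the right-hand side in $S^{r-1}\n$ is nonzero, so $y'\neq0$. By \eqref{approxpath},
$$\|e_\delta\, z_{\beta_r}\cdots z_{\beta_1}v_\mu\|\geq t\|y'\|-O(t^{1/2}),$$
which is positive for $t\gg0$.
\end{proof}

\begin{defn}[The bundles $E(\phi)$]\label{bundles}
Let $L\subset M_n$ be the multiplicity space of $F_\nu$ in $M(\mu)$. A nonzero linear form $\phi$ on $L$ extends uniquely to an $R$-map $\tilde\phi:M_n\to F_\nu$ with $\tilde\phi(x)=\phi(x)v_\nu$ for $x\in L$. Let $E(\phi)$ be the bundle of the $P$-module
$$M(\mu)\Big/\Big(\Ker\tilde\phi\oplus\bigoplus_{i>n}M_i\Big)=M_0\oplus\dots\oplus M_{n-1}\oplus F_\nu.$$
Its graded bundle does not depend on $\phi$, and it has $V_\mu=V_\nu=\C$.
\end{defn}

\begin{lem}\label{onepair}
For $t\gg0$, the only two distinct irreducible summands of $\gr E(\phi)$ that have the same nonzero $G$-module as cohomology, in any degrees, are $E_\mu$ and $E_\nu$.
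\end{lem}

\begin{proof}
The summands $E_\kappa$ have $\kappa=\mu-\xi$, with $\xi$ in a finite set independent of $t$. For $t\gg0$, each $\kappa+\rho$ lies strictly on the same side as $\eta$ of every root hyperplane other than $\beta^\perp$. So it lies in the chamber of $w$, in that of $w'$, or on their common wall. Two summands as in the statement therefore have weights $\kappa$ and $s_\beta\cdot\kappa$, and their depths differ by a positive multiple of $\lev\beta$. If they are not $E_\mu$ and $E_\nu$, both depths lie in $[1,n-1]$. This is impossible, because $n-2<\lev\beta$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Proposition \ref{nogaps} gives the inequality and a non-extremal wall edge of degree $j$. Apply the construction above to this edge, with $t\gg0$, and put $\vartheta=\theta_{ww'}v_\mu\in L$. This vector is nonzero and killed by $\n^+$.

The space $L$ is spanned by a finite set $S$, consisting of all its nonzero path vectors. By Proposition \ref{nopath}, $S$ does not meet the line $\C\vartheta$. So there are linear forms $\phi,\phi'$ on $L$, both nowhere zero on $S$, with
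$$\phi(\vartheta)\neq0,\qquad\phi'(\vartheta)=0.$$
After rescaling $\phi'$ we may assume that they agree on $z_\beta^kv_\mu$. Set $E=E(\phi)$ and $E'=E(\phi')$.

By Lemma \ref{onepair}, only the pair $(\mu,\nu)$ contributes to $c$ or to $\partial$. This gives (1). It also shows that $\partial=0$ for $E'$, while for $E$ the only nonzero component of $\partial$ is an isomorphism $\HH^j(E_\mu)\to\HH^{j+1}(E_\nu)$. Proposition \ref{bgg} gives (3), with $\Sigma=\Sigma^\lambda$.

For (2), a path that does not end at $\nu$ acts in the same way in $[E]$ and in $[E']$. A path from $\kappa\neq\nu$ to $\nu$ has rank at most one, and $V_\kappa$ is spanned by path vectors. So in both representations it has rank one exactly when its composition with some path from $\mu$ to $\kappa$ gives an element of $S$.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $i<m$ or $i>d-m$, Theorem A applies. If $m\leq i\leq d-m$, choose $j\in\{i-1,i\}$ with $m\leq j\leq d-1-m$, and take $E,E'$ as in the last proof. By Lemma \ref{onepair}, a one-path rule has at most one nonzero component on these bundles, a map $\Sigma^\lambda\to\Sigma^\lambda$. By Theorem B(2), this map is zero for both bundles or invertible for both. So the rule gives the same answer for $E$ and $E'$, although $\HH^i(E)\not\simeq\HH^i(E')$.

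It remains to decide when $m=\infty$. If $\n$ is abelian and $G$ is of type $ADE$, every root of $\Psi$ is extremal by Lemma \ref{extremal}(2). Conversely, let $m=\infty$. All roots of $\Psi$ have level one, so $\n$ is abelian and each simple factor of $G$ has exactly one simple root $\alpha$ outside $\Delta_R$. The highest root and the highest short root of that factor both involve $\alpha$. So both lie in $\Psi$ and are conjugate to $\alpha$. They have the same length, and the factor is of type $ADE$.
\end{proof}

\section{Remarks and examples}

In type $ADE$ the non-extremal roots of $\Psi$ are those of level at least two; they are the directions of the derived arrows of \cite{Bo}. A simple reflection changes the absolute value of the height of a root by at most one. Every positive root that is not simple is lowered by some simple reflection. Hence in type $ADE$
$$m=\min\{\operatorname{ht}\beta\mid\lev\beta\geq2\}-1.$$

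\begin{ex}
The table lists $m$ for some families. The last column shows a non-extremal root attaining \eqref{defm}, in the usual coordinates, and $h$ is the Coxeter number.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
$X$ & $m$ & root\\ \hline
$\mathrm{Fl}(k_1,\dots,k_s;n)$, $s\geq2$ & $\min_j(k_{j+1}-k_j)$ & $\epsilon_{k_j}-\epsilon_{k_{j+1}+1}$\\
$\mathrm{OG}(k,2n)$, $2\leq k\leq n-2$ & $2(n-k)$ & $\epsilon_{k-1}+\epsilon_k$\\
adjoint, type $ADE$, rank $\geq2$ & $h-2$ & highest root\\
quadric $Q^{2n-1}$, type $B_n$, $n\geq2$ & $n-1$ & $\epsilon_1$\\
$\mathbb P^{2n-1}$, type $C_n$, $n\geq2$ & $n-1$ & $2\epsilon_1$\\
$\mathrm{LG}(n,2n)$, $n\geq2$ & $1$ & $\epsilon_{n-1}+\epsilon_n$
\end{tabular}
\end{center}
In the third, fourth and fifth rows $d=2m+1$, so Theorem A covers all but the two middle degrees. The fifth row shows that $m$ depends on the group acting, and not only on the variety. On Lagrangian Grassmannians, and on $G/B$ when $G$ has a simple factor of rank at least two, one-path rules compute only $\HH^0$ and $\HH^d$.
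\end{ex}

\begin{ex}
On $\mathrm{SL}_3/B$ take $\lambda=0$, $E_\mu=\OO(-2,1)$ and $E_\nu=\OO(-3,0)$. Let $f_1,f_2$ be the simple root vectors in $\fu$. The Serre relation reads $f_1^2f_2=(2f_1f_2-f_2f_1)f_1$, so $\theta_{ww'}=2f_1f_2-f_2f_1$ up to a scalar. The bundle $B_{s,1}$ of \cite[Section 4]{Bo} is $E(\phi)$ with $\phi(f_1f_2v_\mu)=1$ and $\phi(f_2f_1v_\mu)=s$. It is acyclic exactly when $s\neq2$, in agreement with the special value found there. Definition \ref{bundles} extends this family of Boralevi to every non-extremal wall.
\end{ex}

\begin{ex}
Let $X=\mathrm{LG}(2,4)=Q^3$. Label a vertex $\kappa$ by $\kappa+\rho=(a,b)$, so that $E_\kappa$ has rank $a-b$. The vertices $\mu,\nu$ labelled $(3,-1)$ and $(1,-3)$ form a mirror pair of degree $1$, with $\beta=(1,1)$, $k=2$ and $\Sigma=\C^4$. The summands of $M_1$ are labelled $(3,-3)$, $(2,-2)$, $(1,-1)$, and are all acyclic.

By Lemma \ref{short} we can choose $\phi$ vanishing on $z_\beta^2v_\mu$ but not on $\theta_{ww'}v_\mu$. The summand $(2,-2)$ is then a subbundle of $E(\phi)$. The quotient $E$ has rank $16$ and is acyclic by Proposition \ref{bgg}. Yet $\HH^1(\gr E)=\HH^2(\gr E)=\C^4$, and the segment from $\mu$ to $\nu$ passes through a vertex where $[E]$ is zero.
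\end{ex}

\begin{rem}
In type $ADE$ our arguments also settle each mirror pair separately, for every $\lambda$. By Lemmas \ref{straight} and \ref{derived}, the component of $\partial$ at a mirror pair is a fixed multiple of the composition along the segment if and only if $\beta$ has level one.
\end{rem}

\end{document}
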